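\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Bose-Hubbard model on the RAN: Bose-Einstein condensation up to the ideal transition line and anomalous equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study bosons with on-site repulsion $U$ on the Regularized Apollonian Network (RAN), with hopping amplitude $-1/\sqrt{k_xk_y}$ between connected nodes of connectivities $k_x$ and $k_y$. For $U=0$, Serva's exact spectrum gives condensation above a critical density $\phi_c(T)$.

We prove that condensation survives the interaction. For every temperature $T>0$, every density $\phi>\phi_c(T)$ and every sufficiently small $U$, held fixed in the infinite size limit, the one-particle density matrix of the exact Gibbs state has a macroscopic eigenvalue. The condensate density tends to $\phi-\phi_c(T)$ as $U\to0$, while for $\phi<\phi_c(T)$ and small $U$ there is no condensate.

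The weak coupling limit is nevertheless singular. The chemical potential, measured from the band bottom, is of order $[U(\phi-\phi_c)]^{\kappa}$ with $\kappa=\ln(9/5)/\ln(12/5)\approx0.671$, and the condensate orbital does not converge to the single-particle ground state.
\end{abstract}

\maketitle

\section{Introduction}

For an ideal gas, Bose-Einstein condensation (BEC) is a property of the single-particle spectrum. For an interacting gas it means that the one-particle density matrix has an eigenvalue proportional to the size of the system \cite{PO}. This is much harder to establish, because the interaction energy is extensive while the spectral gap closes.

On inhomogeneous networks ideal bosons can condense even when the graph is planar \cite{Burioni}. A much studied example is the Apollonian network \cite{AHAS,Ol10,Ol13}. For its regularized version (RAN), Serva \cite{Serva} computed the spectrum of the tight-binding Hamiltonian with amplitudes $t/\sqrt{k_xk_y}$, found the spectral dimension $2\ln3/\ln(9/5)$, and obtained the transition line and the condensed fraction of the ideal gas. Spectral dimensions of more general Apollonian networks were later computed in \cite{BD}.

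It is not evident that this condensate withstands a repulsion. Its occupation of a node is proportional to the connectivity, whose second moment diverges, so the first-order interaction energy per particle is infinite. Moreover, arbitrarily large parts of the network communicate with the rest through only three nodes. Interacting bosons on Apollonian and fractal graphs have been studied by mean-field methods and hopping expansions \cite{Halu,Dut}, and we know of no proof of condensation for them.

Rigorous results in other geometries include hard-core lattice bosons at half filling, where reflection positivity is available \cite{ALSSY}, and the Gross-Pitaevskii limit, where the interaction is scaled with the size \cite{DS}. Two recent preprints \cite{OAI} prove BEC for the dilute three-dimensional hard-sphere gas in the thermodynamic limit, at zero and at small positive temperature, without locating the transition.

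Here we prove BEC for the weakly repulsive Bose-Hubbard model on the RAN in the whole region where the ideal gas condenses. We also determine the condensate density to leading order and the exponent of the equation of state. The hopping has the usual Bose-Hubbard sign, $t<0$. Ref.~\cite{Serva} takes $t>0$, but its density of states covers both signs and has the same exponent at the two band edges.

Long-range order is obtained by averaging over random routes and computing a second moment, so that only the intersections of two routes have a cost. This strategy comes from \cite{BPP,Abbe,GS} and was applied to bosons in \cite{OAI}. On the RAN, routes between distant nodes cannot avoid sharing hubs, and the repulsion depletes these hubs. We deal with this by letting the inserted particles stay at the hubs for geometrically decreasing times, and by exchanging them with the gas only at nodes of one selected age.

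Section II collects the properties of the RAN that we need. Section III defines the model, states the result and recalls the path representation. Occupation numbers are estimated in Section IV and phase coherence is proved in Section V. The thermodynamics follows in Section VI, and Section VII is a summary.

\section{Regularized Apollonian Network (RAN)}

\subsection{Construction}

The network $G_0$ is a tetrahedron. One obtains $G_g$ from $G_{g-1}$ by placing a node in each face and joining it to the three corners. It has $N=2\cdot3^g+2$ nodes. A node $x$ of age $\ell_x$ has connectivity $k_x=3\cdot2^{\ell_x}$, there are $4\cdot3^{g-\ell-1}$ nodes of age $\ell<g$, and $\sum_xk_x=12\cdot3^g$.

Given an integer $0<m<g$, we use the following terms.
\begin{itemize}
\item $V_m$ is the set of nodes of age at least $m$, and $I$ is its complement. The nodes of $V_m$ form the \emph{coarse} network $G_{g-m}$.
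\item A node of age $m+j$ has \emph{rank} $j$. Nodes of rank $0$ are \emph{stations} and form the set $\cS$. Nodes of positive rank are \emph{hubs}. No two stations are adjacent.
\item A \emph{cell} of rank $j$ is a face in which a node of rank $j$, its center, was placed, together with everything built inside it. The connectivities of its interior nodes sum to $3(3^{m+j+1}-2^{m+j+1})$.
\end{itemize}

Let $h_{xy}=1/\sqrt{k_xk_y}$ for connected nodes, $h_{xy}=0$ otherwise, and $L=1-h$. For a real function $f$ we write $z=f/\sqrt k$. Then $\langle f,Lf\rangle=\sum_{\rm bonds}(z_x-z_y)^2$, so the normalized ground state of $L$ is $f_0\propto\sqrt k$, with eigenvalue $0$. A subscript $I$ denotes the restriction of a matrix to $I$.

\subsection{Decimation}

We recall the decimation of \cite{Serva}. Solving $(L-\epsilon)f=0$ at a youngest node gives $z$ there as the mean over its three neighbors, divided by $1-\epsilon$. Substituting at the other nodes replaces $L-\epsilon$ by
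\[
\Big(\frac12+\frac1{3(1-\epsilon)}\Big)(L'-\epsilon'),\qquad
\epsilon'=\frac{\epsilon(9-6\epsilon)}{5-3\epsilon}\le\frac95\epsilon ,
\]
where $L'$ belongs to $G_{g-1}$. Iterate $m$ times, starting from $0\le\epsilon_0=\epsilon\le\frac14(5/9)^m$. Then $\epsilon_m\le1/4$, $\sum_{i<m}\epsilon_i\le5/16$ and $\prod_{i<m}(1-\epsilon_i)^{-1}\le2$. All pivots of the elimination are positive, so
\begin{equation}
L_I\ge\tfrac14(5/9)^m. \label{gap}
\end{equation}

A function $f$ on $V_m$ thus has a unique extension $\tilde f$ with $(L-\epsilon)\tilde f=0$ on $I$. For $x\in V_m$,
\begin{equation}
((L-\epsilon)\tilde f)_x=c_m\sqrt{k_x}\,[(1-\epsilon_m)z_x-\bar z_x],\qquad (5/6)^m\le c_m\le2(5/6)^m, \label{schur}
\end{equation}
where $\bar z_x$ is the mean over the coarse neighbors. For $\epsilon=0$ we call the extension harmonic. In that case $c_m=(5/6)^m$, the values of $z$ inside a coarse face are convex combinations of the corner values, and
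\begin{equation}
\langle\tilde f,L\tilde f\rangle=(5/3)^m\sum_{\text{coarse bonds}}(z_x-z_y)^2. \label{harm}
\end{equation}
For $\epsilon>0$ and $f\ge0$, the extension is nonnegative and at most twice the harmonic one.

Every node of age $\ell<g$ has a neighbor of age $\ell+1$. By (\ref{harm}) with $m=\ell$, the effective resistance between them is at most $(3/5)^\ell$. The diagonal Green function is the connectivity times the resistance to the absorbing set \cite{LP}. Summing the resistances gives
\begin{equation}
(L_I^{-1})_{yy}\le8(6/5)^{\ell_y}. \label{green}
\end{equation}
Since the whole geometric series was summed, the bound remains true if one node of $V_m$ is not absorbing.

Functions of low energy can be sampled at the stations. With $q=3(3/2)^m$ and an absolute constant $C_0$,
\begin{equation}
\Big|\,\|f\|-\Big(q\sum_{s\in\cS}f_s^2\Big)^{1/2}\Big|\le C_0(9/5)^{m/2}\langle f,Lf\rangle^{1/2}. \label{sample}
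\end{equation}
To see this, in each cell of rank $0$ give weight $k_y$ to every interior node and weight $2^{m+1}$ to every corner. Each node receives total weight $k_y$, and each cell has weight $9\cdot3^m=qk_s$. The two terms on the left are then the weighted norms of $z$ and of the function equal to $z_s$ on the cell of $s$. Split $f$ into the harmonic extension of $f|_{V_m}$ and a remainder supported in $I$; their energies add. The remainder is bounded by (\ref{gap}). The harmonic part satisfies $(z_y-z_s)^2\le\sum_A(z_A-z_s)^2$, where $A$ runs over the corners of the cell, and is bounded by (\ref{harm}).

\subsection{Paths}

Give a continuous-time path $\eta$ of duration $|\eta|$, visiting $x_0,\dots,x_p$, the weight $W(d\eta)=e^{-|\eta|}\prod_ih_{x_{i-1}x_i}\,dt_i$, where the $t_i$ are the jump times. This is the path expansion of $e^{-tL}$. It equals $\sqrt{k_{x_0}/k_{x_p}}$ times the law of the simple random walk with unit jump rate.

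Start the walk at a node $x$ of fixed rank $j$ and stop it on reaching $V_m\setminus\{x\}$. By (\ref{schur}) it stops at a uniformly chosen coarse neighbor. We call a path \emph{regular} if
\begin{equation}
|\eta|\le C_j(9/5)^m,\qquad \int k_{\eta(t)}\,dt\le C_j(12/5)^m, \label{regular}
\end{equation}
and if at each node both the number of visits and the time spent are at most $(5/4)^m$.
\begin{itemize}
\item For suitable $C_j$ and large $m$, the stopped walk is regular with probability at least $1/2$, conditionally on any of its possible endpoints.
\end{itemize}
Indeed, an attempt to move from one node of $V_1$ to another takes $3/2$ steps on average and succeeds with probability $5/6$. By iteration and Wald's identity, the mean time spent in $V_\ell$ is $(6/5)^\ell(9/5)^{m-\ell}$ for $\ell\le m$. The two quantities in (\ref{regular}) therefore have means of the stated orders, and Markov's inequality applies. The number of visits to a node and the time spent there have exponential tails on a scale at most $8(6/5)^m$, by (\ref{green}) for nodes of $I$ and by the case $\ell=m$ above for $x$. A union bound over the $O(2^j3^m)$ accessible nodes concludes the argument.

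A \emph{passage} from $x$ to a coarse neighbor $x'$ begins with a jump out of $x$, moves only in $I$, and ends with a jump into $x'$. The total weight of the passages is minus the off-diagonal element of the operator (\ref{schur}) at $\epsilon=0$. Their normalized weight is the law of the last segment of the stopped walk, given its endpoint. Hence the regular passages from a station to an adjacent hub of rank $j$ have weight at least
\begin{equation}
\tfrac16(5/6)^m2^{-j/2}. \label{passage}
\end{equation}

\section{Bose-Hubbard Hamiltonian on the RAN}

\subsection{The model}

We consider the grand canonical Gibbs state, at temperature $T=1/\beta$, of
\begin{equation}
K=\sum_{x,y}(L-\nu)_{xy}\,a_x^\dagger a_y+\frac U2\sum_xn_x(n_x-1),\qquad U>0.
\end{equation}
The hopping amplitude is $-h_{xy}$, and $\nu$ is the chemical potential measured from the band bottom. Let $\gamma_{xy}=\langle a_y^\dagger a_x\rangle$, let $\Lambda$ be the largest eigenvalue of $\gamma$, and let $f_1\ge0$ be the corresponding normalized eigenvector. The density $\Tr\gamma/N$ increases continuously with $\nu$ from $0$ to $\infty$.

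The distribution of the eigenvalues of $L$ converges, as $g\to\infty$, to the measure $P$ computed in \cite{Serva}. The critical density of the ideal gas is
\begin{equation}
\phi_c(T)=\int B(\lambda)\,dP(\lambda),\qquad B(\lambda)=\frac1{e^{\beta\lambda}-1}.
\end{equation}
It is finite, because (\ref{gap}) and interlacing give $P([0,\frac14(5/9)^m))\le3^{-m}$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $T>0$ and $\phi>0$. For each $U$ and $g$, choose $\nu$ so that $\Tr\gamma=\phi N$.}
\begin{itemize}
\item[(i)] \emph{If $\phi>\phi_c(T)$, then}
\[
\lim_{U\to0}\ \limsup_{g\to\infty}\Big|\frac\Lambda N-(\phi-\phi_c(T))\Big|=0 .
\]
\emph{In particular, $\liminf_{g\to\infty}\Lambda/N>0$ for every sufficiently small fixed $U$.}
\item[(ii)] \emph{There are $c,C>0$, depending only on $T$, such that for $\phi>\phi_c(T)$, sufficiently small $U$ and sufficiently large $g$,}
\[
c\le\frac{\nu}{[U(\phi-\phi_c(T))]^{\kappa}}\le C,\qquad \kappa=\frac{\ln(9/5)}{\ln(12/5)},\qquad\text{\emph{and}}\qquad\|f_1-f_0\|\ge c .
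\]
\item[(iii)] \emph{If $\phi<\phi_c(T)$ and $U$ is sufficiently small, $\Lambda$ stays bounded as $g\to\infty$.}
\end{itemize}

\subsection{Correlation inequalities}

We shall also use $K_v=K-\sum_xv_xn_x$, with partition function $Z_v$; we write $Z=Z_0$. In the Gibbs state of $K_v$ define
\[
D_{xy}(\tau)=Z_v^{-1}\Tr\big[e^{-(\beta-\tau)K_v}a_xe^{-\tau K_v}a_y^\dagger\big],\qquad b=T\int_0^\beta D(\tau)\,d\tau .
\]
Then $D(0)=\gamma+1$, $D(\beta)=\gamma$ and $D'=-(L-\nu-v)D-UY$, where $Y$ is defined like $D$ with $n_xa_x$ in place of $a_x$. Both $D$ and $Y$ have nonnegative entries, since all the operators involved do in the occupation basis. The commutation relations give
\[
D'(\beta)-D'(0)=\Theta:=L-\nu-v+2U\,{\rm diag}\langle n_x\rangle .
\]
By the spectral theorem $\langle f,D(\tau)f\rangle$ is nonnegative and convex in $\tau$, so that $D'(0)\le-T\le D'(\beta)$. This yields the following standard inequalities (compare \cite{Roep}):
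\begin{gather}
\langle f,[(L-\nu-v)\gamma+UY(\beta)]f\rangle\le T\|f\|^2, \label{kms}\\
\Theta\ge0,\qquad 0\le D(\tau)\le\gamma+1,\qquad \gamma-\beta\Theta\le b\le\gamma+1. \label{forms}
\end{gather}
Integrating the equation for $D$ gives also
\begin{equation}
((L-\nu-v)b)_{xy}\le T\delta_{xy}. \label{duh}
\end{equation}

\subsection{Path representation}

Time is taken modulo $\beta$. For a collection $\omega$ of paths, let $n_x^\omega(\tau)$ count its strands at $x$ at time $\tau$. Put
\[
(\omega,\omega')=\sum_x\int_0^\beta n_x^\omega n_x^{\omega'}d\tau,\qquad
\cU(\omega)=\frac U2\sum_x\int_0^\beta n_x^\omega(n_x^\omega-1)\,d\tau ,
\]
so that $\cU(\omega+\omega')=\cU(\omega)+\cU(\omega')+U(\omega,\omega')$. Let $W_v(d\eta)=W(d\eta)\exp\int(\nu+v_{\eta(t)})dt$. The Feynman-Kac formula between $p$-particle occupation states reads
\[
\langle i|e^{-\beta K_v}|o\rangle=\frac{\prod_x\sqrt{i_x!\,o_x!}}{p!}\int W_v(d\eta_1)\cdots W_v(d\eta_p)\,e^{-\cU}.
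\]
Here the paths have duration $\beta$, and $o_x$ of them start and $i_x$ of them end at $x$.

Take the trace over the nodes outside $\cS$. At such a node the factor $o_x!$ counts the ways of joining arriving to departing paths. After joining, the components are loops and \emph{arcs}. An arc goes from a station to a station, lasts a multiple of $\beta$, and is at no station at the intermediate multiples of $\beta$. By the exponential formula, finite collections $\omega$ of components carry the measure $\Pi=\sum_p\mathcal W^{\otimes p}/p!$, where $\mathcal W$ is $W_v$ on arcs and the usual loop measure on loops. Thus, for an operator $O$ acting on the stations,
\begin{equation}
\Tr[Oe^{-\beta K_v}]=\int\Pi(d\omega)\,w(\omega)\,\langle o|O|i\rangle,\qquad
w(\omega)=e^{-\cU(\omega)}\prod_{s\in\cS}\sqrt{o_s!\,i_s!}, \label{rep}
\end{equation}
where $o_s$ and $i_s$ count the arcs leaving and reaching $s$. The form of $\Pi$ implies, for $F\ge0$, the insertion (Mecke) formula
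\begin{equation}
\int\Pi(d\omega)\sum_{\eta\in\omega}F(\eta,\omega-\eta)=\int\Pi(d\omega)\int\mathcal W(d\eta)\,F(\eta,\omega). \label{mecke}
\end{equation}

Write $\E_v$ for the expectation defined by (\ref{rep}) with $O=1$. The law of the occupation field is invariant under time translations and does not depend on the nodes at which paths are joined. Joining at all nodes gives Ginibre's formula \cite{Gin,FKSS},
\begin{equation}
D_{xy}(\tau)=\sum_{p\ge0}\int_{\eta:\,y\to x,\ |\eta|=\tau+p\beta}W_v(d\eta)\,e^{-\cU(\eta)}\,\E_ve^{-U(\eta,\omega)}. \label{gin}
\end{equation}
Joining at all nodes except one node $x'\ne x$, where the factor is then $(o_{x'}+1)!$, gives
\begin{equation}
\gamma_{x'x}=\int W_v(d\eta)\,e^{-\cU(\eta)}\,\E_v\big[(n_{x'}(0)+1)e^{-U(\eta,\omega)}\big]. \label{first}
\end{equation}
Here $\eta$ starts at $x$ and ends at the first multiple of $\beta$ at which it is at $x'$.

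\section{Occupation numbers in the infinite size limit}

We fix a small $\vartheta\le1/16$ and set $\nu=(rU)^\kappa$, with $r$ in a compact subinterval of $(0,\infty)$. Let $m$ be the largest integer with $\nu(9/5)^m\le\vartheta$. Then
\begin{equation}
\nu\asymp(5/9)^m,\qquad rU\asymp(5/12)^m,\qquad \nu/U\asymp r(4/3)^m,\qquad L_I\ge4\nu .
\end{equation}
Positive constants $c,C$, and those implied by $\asymp$, depend only on $T$ and $\vartheta$, while $C_0$ denotes absolute constants. All statements hold for $U$ below a threshold, which may also depend on the interval of $r$, and for $g\ge g_0(U)$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $U\to0$, uniformly in such $r$ and $g$.

\subsection{Upper bounds}

Let $|v_x|\le\nu$ for all $x$. Put $u_x=\sqrt{\langle n_x\rangle+1}$ on $V_m$ and $z=u/\sqrt k$. Let $\tilde u$ be the extension of $u$ with $\epsilon=2\nu$, and let $\gamma^I=B(L_I-2\nu)$, extended by zero. We claim that
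\begin{equation}
\gamma_{xy}\le\gamma^I_{xy}+\tilde u_x\tilde u_y,\qquad \gamma^I_{yy}\le C(6/5)^{\ell_y}. \label{dom}
\end{equation}
The paths in (\ref{gin}) that avoid $V_m$ contribute at most $\gamma^I$. Cut every other path at its first and last visits to $V_m$. On the two outer pieces, drop the repulsion and replace $\nu+v$ by $2\nu$. The middle pieces sum to an element $D_{x'y'}(\tau)$, which is at most $u_{x'}u_{y'}$ by (\ref{forms}). Each outer piece, integrated over its duration, gives the extension kernel $(L_I-2\nu)^{-1}h$. This proves the first bound. The second follows from $\gamma^I\le2TL_I^{-1}$ and (\ref{green}).

Apply (\ref{kms}) to the indicator of $x\in V_m$, noting that $Y_{xx}(\beta)=\langle n_x(n_x-1)\rangle$. With (\ref{dom}) and $(n+1)^2\le2n(n-1)+5$ we get
\begin{equation}
\frac U2\langle(n_x+1)^2\rangle+u_x\,((L-2\nu)\tilde u)_x\le C. \label{hub}
\end{equation}
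At a maximum of $z$, formula (\ref{schur}) turns this into $Uu_x^4\le(5/6)^mu_x^2+C$. There $u_x^2\le Cr2^m$, and therefore $z^2\le Cr$ everywhere. Inserting this bound in (\ref{hub}) at an arbitrary node gives
\begin{equation}
\langle(n_x+1)^2\rangle\le Cr^24^m2^j,\qquad z_x^2\le Cr2^{-j/2}\qquad(x\text{ of rank }j). \label{second}
\end{equation}
Large hubs are thus depleted relative to the ideal gas. Altogether $\langle n_y\rangle\le\bar n_y$, where
\[
\bar n_y=C\big(rk_y+(6/5)^{\ell_y}\big)\quad(y\in I),\qquad \bar n_y=Cr2^{m+j/2}\quad(y\text{ of rank }j).
\]

Since these bounds are uniform in $v$, they control exponential moments. Let $|v|\le\nu/2$, and let $v'(\tau)$ be piecewise constant with $0\le v'\le\nu/2$. H\"older's inequality for traces, followed by integration of the derivative of $\ln Z_v$ with respect to the potential, gives
\begin{equation}
\ln\E_v\exp\int_0^\beta\sum_yv'_yn_y\,d\tau\le T\int_0^\beta\ln\frac{Z_{v+v'(\tau)}}{Z_v}\,d\tau\le\int_0^\beta\sum_yv'_y\bar n_y\,d\tau. \label{expm}
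\end{equation}
We shall use this with $v'$ a bounded multiple of $Un^\eta$. If $\eta$ and $\eta'$ are regular, possibly prolonged by a wait of at most $\beta$ at a node of bounded rank, then
\begin{equation}
Un^\eta\le CU(5/4)^m=o(\nu),\qquad U\int\bar n_{\eta(t)}\,dt\le C,\qquad U(\eta,\eta')\le CU(9/4)^m=o(1). \label{cost}
\end{equation}

\subsection{Lower bounds}

We now show that for $|v|\le\nu/2$ every station $s$ satisfies
\begin{equation}
\langle n_s\rangle\ge cr2^m. \label{lower}
\end{equation}

Let $\Delta$ be the cell of rank $J$ containing $s$. Let $f/\sqrt k$ be the harmonic extension from $V_{m+J}$ of the indicator of the center of $\Delta$. It is supported inside $\Delta$, and $\langle f,Lf\rangle=3(5/3)^{m+J}$. Each step of the extension multiplies $\sum\sqrt k f$ by $3/2$, so this sum is $3^{m+J+1}$. The Cauchy-Schwarz inequality then gives $\|f\|^2\ge3^{m+J}$. Choose $J=J(\vartheta)$ so that $\langle f,Lf\rangle\le\nu\|f\|^2/4$. From $\Theta\ge0$, (\ref{dom}) and $\sum k_y^2\le C4^m$ over the interior of $\Delta$, we obtain
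\[
\frac{\nu}{8U}\|f\|^2\le\sum_yf_y^2\langle n_y\rangle\le C(6/5)^m\|f\|^2+C4^m\max_{\Delta\cap V_m}z^2 ,
\]
where the maximum includes the corners. Hence some coarse node of $\Delta$ has $z^2\ge cr$. By (\ref{second}) its rank is bounded. It is joined to $s$ by a coarse path of bounded length whose other nodes are inside $\Delta$.

It remains to pass the bound $\langle n_{x'}\rangle\ge cr2^m$ from $x'$ to a coarse neighbor $x$, when both have bounded rank. In (\ref{first}) keep only the regular stopped walks from $x$ to $x'$, prolonged by waiting at $x'$ until the next multiple of $\beta$. Their $W_v$-weight is at least $c$, and $\cU(\eta)=o(1)$. With $n=n_{x'}(0)$ and $X=U(\eta,\omega)$, H\"older's inequality and (\ref{second})--(\ref{cost}) give
\[
\E_v[ne^{-X}]\ge\frac{(\E_vn)^2}{(\E_vn^2\;\E_ve^{2X})^{1/2}}\ge cr2^m .
\]
Thus $\gamma_{x'x}\ge cr2^m$ and $\gamma_{xx}\ge\gamma_{x'x}^2/\gamma_{x'x'}\ge cr2^m$. This proves (\ref{lower}).

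We also need a joint version. For $v=0$, some $M\ge cr2^m$ and every $\cS'\subset\cS$,
\begin{equation}
\Big\langle\prod_{s\in\cS'}(n_s+1)^{-2}\Big\rangle\le(2/M^2)^{|\cS'|}. \label{tail}
\end{equation}
To prove it, put $\theta=\beta\nu/4$ and $A=T\theta\sum_{s\in\cS'}n_s$. The operator $e^{-\tau A}e^{-\tau K}$ is the imaginary-time propagator of $A+e^{-\tau A}Ke^{\tau A}$. The Hermitian part of this generator is $K+A$ with the hopping on bonds touching $\cS'$ multiplied by $\cosh(T\theta\tau)\le1+\theta^2$. Since
\[
h_{xy}(a_x^\dagger a_y+a_y^\dagger a_x)\le n_x/k_x+n_y/k_y,
\]
the Hermitian part is at least $K_v$ with $v=-T\theta1_{\cS'}+\theta^2\chi$. Here $\chi_y\le1$ is the fraction of the bonds at $y$ that touch $\cS'$, so $|v|\le\nu/2$. The Trotter formula and H\"older's inequality, applied at each particle number, give $\Tr e^{-\beta A}e^{-\beta K}\le Z_v$. Interpolating between $0$ and $v$, and using (\ref{lower}) and the upper bounds, we find
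\[
\ln\langle e^{-\beta A}\rangle\le|\cS'|\,\big(-cr\theta2^m+C(1+r)\theta^22^m\big)\le-2\theta M|\cS'|
\]
for a suitable $M\asymp r2^m$. Now expand the product in (\ref{tail}) using $(n+1)^{-2}\le M^{-2}+e^{\theta(M-n)}$. The result is at most $(M^{-2}+e^{-\theta M})^{|\cS'|}$. Since $\theta M\asymp r(10/9)^m$, this proves (\ref{tail}).

\subsection{Fluctuations}

For $v=0$ we have
\begin{equation}
\sum_y{\rm Var}(n_y)=O(N). \label{var}
\end{equation}
The proof is a comparison with Gross-Pitaevskii theory. Let $\psi>0$ minimize $\langle\psi,(L-\nu)\psi\rangle+\frac U2\sum\psi_y^4$, and put $H=L-\nu+U\psi^2$. Then $H\psi=0$, so $H\ge0$ by the Perron-Frobenius theorem. As $(L-2\nu)\psi\le0$, the function $\psi$ lies below the extension $\tilde\psi$ of its values on $V_m$. Hence $U\psi_x^4+\psi_x((L-2\nu)\tilde\psi)_x\le0$ on $V_m$, and the argument after (\ref{hub}) gives $\psi_y^2\le Crk_y$. We have the identity
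\[
K=\sum_{x,y}H_{xy}a_x^\dagger a_y+\frac U2\sum_y\big[(n_y-\psi_y^2)^2-n_y-\psi_y^4\big].
\]

Let $F_0(H)=T\Tr\ln(1-e^{-\beta H})$ denote the ideal grand potential, and set $F=-T\ln Z+\frac U2\sum\psi_y^4$. The Gibbs variational principle gives
\[
F\ge F_0(H+U)-\frac{3U}2\Tr\gamma+\frac U2\sum_y\langle(n_y-\psi_y^2)^2\rangle .
\]
For an upper bound, take the ideal Gibbs state of $H_I$, with the vacuum on $V_m$, and displace it coherently by $\psi$. Its thermal occupations satisfy $t_y\le C(6/5)^{\ell_y}$, because $H_I\ge L_I/2$. By Wick's theorem,
\[
F\le F_0(H_I)+U\sum_{y\in I}t_y(\psi_y^2+t_y)=F_0(H_I)+O(UN).
\]
Interlacing gives $F_0(H_I)-F_0(H+U)\le-T|V_m|\ln(1-e^{-\beta U})=O(m3^{-m}N)$, which is $O(UN)$. Since $\Tr\gamma=O(N)$, the two bounds on $F$ imply (\ref{var}).

\section{Phase coherence}

From now on $v=0$. Let $S_x$ be the shift $|n\rangle\mapsto|n+1\rangle$ at $x$. We prove that, uniformly in the stations $x\ne y$,
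\begin{equation}
\langle S_xS_y^\dagger\rangle\ge1-o(1). \label{lro}
\end{equation}

\subsection{Random routes}

A route is a self-avoiding path of the coarse network in which stations and hubs alternate. We first define a random \emph{crossing}, from $A$ to $A'$, of a cell with corners $A,A',A''$ and center $O$.
\begin{itemize}
\item If the cell has rank $0$, the crossing is $A,O,A'$.
\item Otherwise toss a fair coin. On heads, cross the subcell $AA'O$ from $A$ to $A'$. On tails, cross $AOA''$ from $A$ to $O$ and then, independently, cross $OA'A''$ from $O$ to $A'$.
\end{itemize}

Let $\Delta_0\subset\Delta_1\subset\cdots$ be the cells containing $x$, with centers $O_0=x,O_1,\dots$. The route from $x$ first steps to $O_1$. It then goes from each $O_j$ to $O_{j+1}$ by crossing a subcell of $\Delta_j$ that has both nodes as corners. There are two such subcells, and we fix one different from $\Delta_{j-1}$. We stop at the center of the smallest cell containing $x$ and $y$. If there is no such cell, we stop at a common corner of the two faces of $G_0$ that contain them. The same construction from $y$, reversed, completes the route. All crossings are independent and lie in cells with disjoint interiors.

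For two independent routes define
\begin{equation}
\Psi=\prod_{\text{common bonds}}(1+\varepsilon2^{3j/4})\prod_{\text{common hubs}}(1+\varepsilon2^{-j/2}), \label{Psi}
\end{equation}
where $j$ is the rank of the hub involved. We claim that for small $\varepsilon$
\begin{equation}
\E\Psi\le1+C_0\varepsilon. \label{overlap}
\end{equation}

Consider first two crossings of a cell of rank $j$. Omit the factors of the two end hubs, and replace the factors of a common first and last bond by $1+X$ and $1+X'$. Call the resulting expectation $\Phi_j(X,X')$. Different coin results lead to different subcells. With $X_j=\varepsilon2^{3j/4}$ and $\zeta_j=1+\varepsilon2^{-j/2}$, we therefore have $\Phi_0=(1+X)(1+X')$ and
\[
\Phi_j(X,X')=\frac12+\frac14\Phi_{j-1}(X,X')+\frac{\zeta_j}4\,\Phi_{j-1}(X,X_j)\,\Phi_{j-1}(X_j,X').
\]
Write $\Phi_j={\sf a}_j+{\sf b}_j(X+X')+{\sf c}_jXX'$, and put ${\sf a}'={\sf a}_{j-1}+{\sf b}_{j-1}X_j$ and ${\sf b}'={\sf b}_{j-1}+{\sf c}_{j-1}X_j$. Then
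\[
4{\sf a}_j=2+{\sf a}_{j-1}+\zeta_j{\sf a}'^2,\qquad
4{\sf b}_j={\sf b}_{j-1}+\zeta_j{\sf a}'{\sf b}',\qquad
4{\sf c}_j={\sf c}_{j-1}+\zeta_j{\sf b}'^2 .
\]
We show by induction that
\[
{\sf a}_j\le1+6\varepsilon(0.95)^j,\qquad{\sf b}_j\le(0.55)^j,\qquad{\sf c}_j\le5(0.55)^{2j}.
\]
This is true for $j=0$. For the step put $t=\varepsilon(0.95)^{j-1}$. Since $2^{3/4}<1.7$ and $0.55\times1.7<0.95$, we have ${\sf a}'\le1+7.7t$, ${\sf b}'\le(0.55)^{j-1}(1+8.5t)$ and $\zeta_j\le1+t$. The three required inequalities reduce to
\[
22.4t+C_0t^2\le22.8t,\qquad2+C_0t\le2.2,\qquad6+C_0t\le6.05,
\]
which hold for small $\varepsilon$. Consequently $\Phi_{j-1}(X_j,X_{j+1})\le1+C_0\varepsilon(0.95)^j$. The bound
\[
\E\Psi\le(1+X_1)^2\prod_{j\ge1}[\zeta_j\Phi_{j-1}(X_j,X_{j+1})]^2
\]
now gives (\ref{overlap}).

\subsection{Chains of arcs}

A route is a sequence of \emph{links} $e=(s,A,s')$, where $s,s'$ are stations and $A$ is a hub, of rank $j$ say. To each link we attach, independently, a random arc made of five pieces:
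\begin{enumerate}
\item a wait at $s$, of duration uniform in $(0,\beta)$;
\item a regular passage from $s$ to $A$, drawn with probability proportional to $W$;
\item a wait at $A$, of duration uniform in $(0,\beta2^{-j/2})$;
\item the time reversal of a regular passage from $s'$ to $A$, drawn in the same way;
\item a wait at $s'$ until the next multiple of $\beta$.
\end{enumerate}
By (\ref{passage}) and $\nu>0$, the law of this arc has a density $p_e$ with respect to $\mathcal W$ satisfying
\begin{equation}
p_e\le C(36/25)^m2^{3j/2}. \label{pe}
\end{equation}
The short wait at $A$ compensates the growth of $\bar n_A$ with $j$. Hence $U\int\bar n_{\eta(t)}dt\le C$ for every such arc, whatever the rank of its hub.

The arcs of a route form a \emph{chain} $\Gamma$. Its density $p(\Gamma)$ is the probability of the route times $\prod_ep_e$. A chain visits only its hubs and the interiors of the rank $0$ cells of its stations, and each node is visited by at most two of its arcs. By (\ref{cost}), $Un^\Gamma=o(\nu)$ and
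\begin{equation}
U(\Gamma,\Gamma')\le o(1)\,\#\{\text{common stations}\}+U\beta\sum_{\text{common hubs}}2^{-j/2}. \label{chains}
\end{equation}

\subsection{The second moment}

Let $\mathcal C$ be the set of configurations in which $o-i$ equals $1$ at $x$, $-1$ at $y$, and $0$ at the other stations. By (\ref{rep}), $\int_{\mathcal C}w\,d\Pi=Z\langle S_xS_y^\dagger\rangle$. On $\mathcal C$ define
\[
R(\omega)=\sum_{\Gamma\subset\omega}p(\Gamma)\frac{w(\omega-\Gamma)}{w(\omega)} .
\]
Removing a chain leaves a configuration with $o=i$, so (\ref{mecke}) gives $\int_{\mathcal C}Rw\,d\Pi=Z$. By the Cauchy-Schwarz inequality,
\begin{equation}
\langle S_xS_y^\dagger\rangle\ge\Big(\frac1Z\int_{\mathcal C}R^2w\,d\Pi\Big)^{-1}. \label{cs}
\end{equation}

Expand $R^2$ as a sum over two chains $\Gamma,\Gamma'\subset\omega$. Let $\sigma$ be the set of their common arcs, and let $\xi$ be what remains of $\omega$ when both chains are removed. An arc determines its link, so $\sigma$ corresponds to a subset of the links common to the two routes. We have
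\begin{equation}
\frac{w(\omega-\Gamma)\,w(\omega-\Gamma')}{w(\omega)}\le w(\xi)\,e^{U(\Gamma,\Gamma')}\,e^{U(\sigma,\xi)}\,Q_1(o(\xi))\,Q_2(i(\xi)). \label{ratio}
\end{equation}
Here $Q_1(n)$ and $Q_2(n)$ are the products of $(n_s+1)^{-1/2}$ over the initial and over the final stations of the arcs of $\sigma$.

To verify (\ref{ratio}), write $\Gamma=\alpha+\sigma$ and $\Gamma'=\alpha'+\sigma$. After division by $w(\xi)$, the exponent on the left is
\[
U(\alpha,\alpha')+\cU(\sigma)+U(\sigma,\xi+\alpha+\alpha')\le U(\Gamma,\Gamma')+U(\sigma,\xi).
\]
As for the factorials, if $o,a,a',d$ arcs of $\xi,\alpha,\alpha',\sigma$ leave a given station, then
\[
\frac{(o+a)!\,(o+a')!}{o!\,(o+a+a'+d)!}\le(o+1)^{-d}.
\]
The same holds for arriving arcs.

By (\ref{mecke}) we may now integrate over $\xi$ with the two chains fixed. The only constraint on $\xi$ is a prescribed value of $o-i$. By (\ref{rep}),
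\[
\mathcal I:=\int w(\xi)\,e^{U(\sigma,\xi)}Q_1Q_2\,d\Pi(\xi)=\Tr[Q_1\Sigma Q_2\mathcal T_2\mathcal T_1].
\]
In this formula $\Sigma$ is a product of shifts and their adjoints, so $\|\Sigma\|\le1$. The operators $\mathcal T_1$ and $\mathcal T_2$ are the propagators of $K-U\sum_yn_y^\sigma(\tau)n_y$ over the first and second halves of $[0,\beta]$. In Hilbert-Schmidt norm, $\mathcal I\le\|Q_2\mathcal T_2\|_2\|\mathcal T_1Q_1\|_2$. Let $v'$ equal $Un^\sigma$ on the first half, and extend it to the second half by reflection. Then
\[
\|\mathcal T_1Q_1\|_2^2=Z\,\E_0\big[Q_1(n(0))^2e^{\int\sum v'_yn_y}\big]
\le Z\langle Q_1^4\rangle^{1/2}\big(\E_0e^{2\int\sum v'_yn_y}\big)^{1/2}\le Z(C/M)^{|\sigma|},
\]
by (\ref{tail}) and (\ref{expm}). The other factor obeys the same bound, so $\mathcal I\le Z(C/M)^{|\sigma|}$.

It remains to integrate over the arcs of the two chains. An arc that is not shared contributes $\int p_e\,d\mathcal W=1$. A shared arc contributes $\int p_e^2\,d\mathcal W\le\sup p_e$. Summing over the subsets of common links and using (\ref{pe}), we obtain
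\[
\frac1Z\int_{\mathcal C}R^2w\,d\Pi\le\E\Big[e^{\sup U(\Gamma,\Gamma')}\prod_{\text{common links}}\Big(1+\frac Cr\Big(\frac{18}{25}\Big)^m2^{3j/2}\Big)\Big].
\]
The expectation is over the two routes, and the supremum is over their chains. A common link consists of two common bonds, and $1+X^2\le(1+X)^2$. Each common station belongs to a common bond, since a given cell can be crossed only between one pair of corners. In view of (\ref{chains}), the bracket is therefore at most the quantity $\Psi$ of (\ref{Psi}) with some $\varepsilon=o(1)$. Now (\ref{overlap}) and (\ref{cs}) prove (\ref{lro}).

\section{Thermodynamics}

\subsection{Bose-Einstein condensate}

We keep $\nu=(rU)^\kappa$ and write $\phi_g=\Tr\gamma/N$. Our aim is to show that
\begin{equation}
\Lambda/N=\phi_g-\phi_c+o(1),\qquad cr\le\Lambda/N\le Cr. \label{goal}
\end{equation}

\emph{The density.} Interlacing and $L_I\ge4\nu$ give $\Tr\gamma^I\le\Tr B(\max(L,4\nu)-2\nu)$. The function $B(\max(\lambda,4\nu)-2\nu)$ is continuous, is dominated by the $P$-integrable function $B(\lambda/2)$, and tends to $B(\lambda)$ as $\nu\to0$. Hence (\ref{dom}) yields
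\begin{equation}
\phi_g\le\phi_c+\|\tilde u\|^2/N+o(1)\le\phi_c+Cr+o(1). \label{dens}
\end{equation}
Summing (\ref{hub}) over $V_m$ gives $\langle\tilde u,L\tilde u\rangle\le2\nu\|\tilde u\|^2+C3^{-m}N$. We apply (\ref{sample}) to $\tilde u$ and use $q|\cS|=o(N)$. Together with (\ref{lower}) this gives
\begin{equation}
q\sum_{s\in\cS}\langle n_s\rangle\ge(1-C_0\sqrt\vartheta)(\phi_g-\phi_c)N-o(N),\qquad q\sum_{s\in\cS}\langle n_s\rangle\ge crN. \label{mass}
\end{equation}

\emph{Lower bound on $\Lambda$.} For distinct stations, $\gamma_{xy}=\langle S_x\sqrt{(n_x+1)(n_y+1)}\,S_y^\dagger\rangle$. By (\ref{lro}), $\langle(S_x-S_y)(S_x-S_y)^\dagger\rangle=o(1)$. We replace $S_y^\dagger$ by $S_x^\dagger$ and bound the error by the Cauchy-Schwarz inequality and (\ref{second}). The result is
\[
\gamma_{xy}\ge\langle\sqrt{n_xn_y}\rangle-o(2^m),
\]
which is trivially true also for $x=y$.

Let $f$ be the unit vector supported on $\cS$ with $f_s\propto\sqrt{\langle n_s\rangle}$. Since $|\sqrt n-\sqrt{\langle n\rangle}|\le|n-\langle n\rangle|/\sqrt{\langle n\rangle}$, we have
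\[
\sum_s\sqrt{\langle n_s\rangle}\,\langle\sqrt{n_s}\rangle\ge\sum_s\langle n_s\rangle-\sum_s\sqrt{{\rm Var}(n_s)} .
\]
By (\ref{var}) the last sum is $O(3^{m/2}|\cS|)=o(2^m|\cS|)$. Jensen's inequality and (\ref{lower}) then give $\langle f,\gamma f\rangle\ge(1-o(1))\sum_s\langle n_s\rangle$. By (\ref{forms}) the same bound holds for $\langle f,bf\rangle$, because $\langle f,\Theta f\rangle\le C$.

We extend this order from the stations to all nodes by considering $\varphi=bf\ge0$. By (\ref{duh}), $\langle\varphi,L\varphi\rangle\le\nu\|\varphi\|^2+T\|\varphi\|$. This is at most $2\nu\|\varphi\|^2$ for large $g$, since $\|\varphi\|\ge\langle f,bf\rangle\to\infty$. Hence (\ref{sample}) gives
\[
(\Lambda+1)\langle f,bf\rangle\ge\|\varphi\|^2\ge(1-C_0\sqrt\vartheta)\,q\sum_{s\in\cS}\varphi_s^2\ge(1-C_0\sqrt\vartheta)\,q\,\langle f,bf\rangle^2 .
\]
Combining this with (\ref{mass}), we conclude that
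\begin{equation}
\Lambda/N\ge(1-C_0\sqrt\vartheta)(\phi_g-\phi_c)-o(1),\qquad\Lambda/N\ge cr. \label{low}
\end{equation}

\emph{Upper bound on $\Lambda$.} Fix $0<\delta<1$ and let $E_\delta$ be the spectral projector of $L$ on $(\delta,\infty)$. The Gibbs variational principle, with the ideal state of $L+\delta^2$ as trial state, gives
\[
F_0(L+\delta^2+\delta E_\delta)-(\nu+\delta^2)\Tr\gamma-\delta\Tr E_\delta\gamma\le-T\ln Z\le F_0(L+\delta^2)+UNB(\delta^2)^2 .
\]
It follows that
\[
\Tr E_\delta\gamma\ge\Tr E_\delta B(L+2\delta)-\delta\phi_gN-o(N).
\]
Inequality (\ref{kms}) for $f_1\ge0$ gives $\langle f_1,Lf_1\rangle\le\nu+T/\Lambda=o(1)$, so that $\|E_\delta f_1\|=o(1)$. Therefore $(1-o(1))\Lambda\le\Tr(1-E_\delta)\gamma$. Letting $g\to\infty$, then $U\to0$ and finally $\delta\to0$, we obtain
\begin{equation}
\Lambda/N\le\phi_g-\phi_c+o(1). \label{up}
\end{equation}

Neither $\Lambda$ nor $\phi_g$ depends on $\vartheta$, which is arbitrarily small. Thus (\ref{low}) and (\ref{up}) give the first part of (\ref{goal}). The second part follows from (\ref{dens}), (\ref{low}) and (\ref{up}) with one fixed value of $\vartheta$, so its constants depend only on $T$.

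\subsection{Chemical potential}

Let $\phi>\phi_c$. By (\ref{goal}), the density is below $\phi$ at $r_1=(\phi-\phi_c)/(2C)$ and above $\phi$ at $r_2=2(\phi-\phi_c)/c$, for small $U$ and large $g$. By monotonicity, the chemical potential that produces the density $\phi$ is $(rU)^\kappa$ with $r\in[r_1,r_2]$. This is the bound on $\nu$ in part (ii) of the Theorem. Since (\ref{goal}) is uniform on $[r_1,r_2]$, part (i) follows as well.

\subsection{Condensate orbital}

Fix a large integer $j$. For each bond of $G_{g-m-j}$, choose a face of $G_{g-m+j}$ containing it. Let $\mathcal D$ be the set of nodes inside these faces. Then $k_{\mathcal D}:=\sum_{y\in\mathcal D}k_y\ge9^{-j}N$.

Two corners of each such face have rank at least $j$, so $z\le C\sqrt r\,2^{-j/4}$ there by (\ref{second}). At the third corner the harmonic extension exceeds this bound by at most $3^{-j}\max z$, because it is obtained by averaging $j$ times with the first two corners. Hence $\tilde u_y^2\le Cr2^{-j/2}k_y$ on $\mathcal D$.

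Let $\chi=1_{\mathcal D}\sqrt{k/k_{\mathcal D}}$, a unit vector. By (\ref{dom}),
\[
\Lambda\langle\chi,f_1\rangle^2\le\langle\chi,\gamma\chi\rangle\le T/\nu+Cr2^{-j/2}k_{\mathcal D}.
\]
As $\Lambda\ge crN$, this gives $\langle\chi,f_1\rangle^2\le C2^{-j/2}k_{\mathcal D}/N$ for large $g$. On the other hand, $\langle\chi,f_0\rangle^2\ge k_{\mathcal D}/(6N)$. For a sufficiently large $j$, depending only on $T$, we conclude that $\|f_0-f_1\|\ge\langle\chi,f_0-f_1\rangle\ge c$. This completes part (ii).

\subsection{Normal phase}

Let $\phi<\phi_c$, and choose $\lambda_0>0$ with $\int B(\lambda+\lambda_0)\,dP(\lambda)>\phi$. For $\nu\le-\lambda_0$, formula (\ref{gin}) gives $0\le\gamma_{xy}\le B(L+\lambda_0)_{xy}$, and hence $\Lambda\le B(\lambda_0)$. At $\nu=-\lambda_0$, Jensen's inequality in the same formula gives
\[
\Tr\gamma\ge\sum_{p\ge1}e^{-\beta U[p^2+pB(\lambda_0)]}\,\Tr e^{-p\beta(L+\lambda_0)} .
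\]
Keeping finitely many terms shows that the density at $\nu=-\lambda_0$ exceeds $\phi$ for small $U$ and large $g$. The chemical potential at density $\phi$ is therefore below $-\lambda_0$, and part (iii) follows.

\section{Discussion}

For the Bose-Hubbard model on the RAN we have obtained:
\begin{itemize}
\item[(i)] a proof of BEC in the infinite size limit, at fixed repulsion and positive temperature;
\item[(ii)] the stability under weak repulsion of the phases on both sides of the ideal transition line, with a condensed fraction tending to $1-\phi_c(T)/\phi$ in the condensed phase;
\item[(iii)] the law $\nu\asymp[U(\phi-\phi_c)]^{\kappa}$, and a condensate orbital that stays away from the single-particle ground state as $U\to0$.
\end{itemize}

The exponent $\kappa$ expresses a balance inside a region of $3^m$ nodes. Deforming the condensate there costs a kinetic energy of order $(\phi-\phi_c)(5/3)^m$. Leaving it undeformed costs an interaction energy of order $U(\phi-\phi_c)^24^m$, concentrated on the oldest nodes. The two are comparable at the age of our stations, and $\nu$ is of the order of the spectral gap $(5/9)^m$ at that scale. The ideal gas thus fixes the number of condensed particles, while their wave function and the chemical potential are governed by the hubs.

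The proof uses the positivity of the path weights, so it does not cover the frustrated sign $t>0$. It also leaves open the size of the shift of the transition at small $U$ and the behavior at strong repulsion.

\end{document}
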